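\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\Mo}{\mathring{\mathcal M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\Osc}{Osc}

\title{Indices of Dirichlet forms, martingale dimensions,\\ and derivatives on fractals: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hino's theorem that the index of a strong local regular Dirichlet form equals the martingale dimension of its diffusion. The generating martingales are the images of the coordinate vectors under the adjoint of an isometry. We also give a short proof of his theorem on first-order derivatives on post-critically finite fractals. A bounded submartingale replaces the approximation by piecewise harmonic functions, and the remainder is shown to be negligible along all scales, not only along a subsequence.
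\end{abstract}

\section{Introduction}
The martingale dimension of a diffusion is the number of martingales needed to express all the others as stochastic integrals. The notion goes back to Motoo and Watanabe~\cite{MW} and is closely related to the multiplicity of Davis and Varaiya~\cite{DV}. For a class of self-similar fractals, Kusuoka~\cite{Ku89,Ku93} identified it with the rank of a matrix of energy densities. Hino~\cite{Hi10} defined this rank, the \emph{index}, for every regular Dirichlet form, and proved that it equals the martingale dimension in the strong local case \cite[Theorem~3.4]{Hi10}. Later estimates of the martingale dimension rest on this theorem; see \cite{Hi13a,EM,Hi25,CM}.

In the first part of this article we reprove it. The substantial direction is to produce $p$ generating martingales when the index is $p$. The original proof attaches an inner product space to almost every point, computes its dimension, and chooses orthonormal bases measurably. It then builds martingales from these bases by truncation and passage to the limit, and verifies the representation on a dense class. The related approaches known to us also construct a basis. They use measurable fields of Hilbert spaces \cite{Eb,HRT}, or generic systems of coordinate functions \cite{Hi13b}, or successive orthogonal decompositions as in \cite{DV}.

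Our starting point is that the definition of the martingale dimension asks only for generators. Gaussian elimination on the energy densities gives an isometry $U$ from the space of martingales into $L^2(K\to\R^p,\nu)$, which turns stochastic integration into multiplication. If $e_1,\dots,e_p$ are the coordinate vectors, the identity $M=U^*UM$ is already a stochastic integral representation of $M$ with respect to $U^*e_1,\dots,U^*e_p$. One does not need to know the range of $U$, the pointwise dimension, or any orthogonality relation. The ingredients have precedents. For rank one, the elimination formula and the isometry, which is then surjective, appear in \cite[Sections~3 and~4]{Hi08}; see also \cite[Remark~2.13]{Hi10}. Projecting a basis of a larger space to obtain generators is the standard construction of Parseval frames; see Frank and Larson~\cite{FL}.

In the second part we treat the application \cite[Theorem~5.4]{Hi10}. It states that, on a post-critically finite (p.c.f.) fractal of index one, every function $f$ of finite energy has a derivative with respect to a reference function $g$. The derivative is the density $d\nu_{f,g}/d\nu_g$; this is the rank-one case of a formula in \cite{Hi13b}, where the remainder is measured by its energy. To control the remainder in the supremum norm, one must bound the oscillation of $g$ on small cells from below. In \cite{Hi10} this is done along a subsequence of scales at which piecewise harmonic approximations of $g$ converge fast. We observe instead that the proportion of the energy of a cell that is detected by its boundary values is a submartingale. Its convergence gives the bound at all small scales, so the theorem comes out in a stronger form.

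No result of \cite{Hi10} is used in our proofs. The other topics of that paper, such as the existence of reference functions and the study of Sierpinski gaskets, are not treated here.

Section~2 contains the definition of the index and the elimination lemma. The equality with the martingale dimension is proved in Section~3. Section~4 sets up p.c.f.\ fractals and introduces the submartingale, and Section~5 deals with derivatives.

\section{Index and factorization of energy densities}
Let $(\cE,\cF)$ be a regular symmetric Dirichlet form on $L^2(K,\mu)$, where $K$ is a locally compact separable metrizable space and $\mu$ has full support. We write $\cE(f)=\cE(f,f)$, and give $\cF$ the norm $(\cE(f)+\|f\|_{L^2}^2)^{1/2}$, under which it is a separable Hilbert space. Let $C_0(K)$ denote the continuous functions with compact support. The energy measure $\nu_f$ is the finite Borel measure determined for bounded $f\in\cF$ by
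\[
 \int_K\varphi\,d\nu_f=2\cE(f\varphi,f)-\cE(\varphi,f^2),\qquad \varphi\in\cF\cap C_0(K),
\]
and for general $f\in\cF$ by continuity \cite[Section~3.2]{FOT}. It satisfies $\nu_f(K)\le2\cE(f)$. Polarization gives signed measures $\nu_{f,g}$, symmetric and bilinear in $f$ and $g$, with $\nu_{f,f}=\nu_f$.

Call a $\sigma$-finite Borel measure $\nu$ \emph{energy-dominant} if $\nu_f\ll\nu$ for all $f\in\cF$, and \emph{minimal} if it is also absolutely continuous with respect to every energy-dominant measure. Fix a dense sequence $\{f_i\}_{i=1}^\infty$ in $\cF$ and put
\[
 \nu=\sum_{i=1}^\infty 2^{-i}(1+\nu_{f_i}(K))^{-1}\nu_{f_i}.
\]
For each Borel set $B$, the map $f\mapsto\nu_f(B)^{1/2}$ is a continuous seminorm on $\cF$. Hence $\nu$ is a finite minimal energy-dominant measure.

\begin{definition}[{\cite[Definition~2.9]{Hi10}}]
The \emph{index} of $(\cE,\cF)$ is the least $p\in\Z_+\cup\{\infty\}$ such that every finite family $g_1,\dots,g_N\in\cF$ satisfies
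\[
 \rank\left(\frac{d\nu_{g_i,g_j}}{d\nu}\right)_{i,j=1}^N\le p\qquad\nu\text{-a.e.}
\]
\end{definition}
Any other minimal energy-dominant measure is equivalent to $\nu$. Using it in place of $\nu$ multiplies these matrices by a positive function, and so gives the same index.

The next lemma is Cholesky's algorithm. In \cite[Proposition~2.12]{Hi10}, such a factorization is obtained from a measurable selection theorem.

\begin{lemma}\label{lem:factor}
If the index is at most $p\in\Z_+$, then there are Borel maps $\zeta^i\colon K\to\R^p$ such that
\[
 \nu_{f_i,f_j}=(\zeta^i,\zeta^j)_{\R^p}\cdot\nu,\qquad i,j\in\N.
\]
\end{lemma}
\begin{proof}
Take Borel versions $Z^{i,j}=Z^{j,i}$ of $d\nu_{f_i,f_j}/d\nu$. Outside one null set, all the matrices $Z_N=(Z^{i,j})_{i,j=1}^N$ have rank at most $p$ and are nonnegative definite; the latter is checked on rational vectors. Set $Z=0$ on that null set. We show by induction on $p$ that any symmetric Borel array with these two properties has the form $Z^{i,j}=(\zeta^i,\zeta^j)_{\R^p}$ with Borel $\zeta^i$.

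For $p=0$ the array vanishes. Let $p\ge1$. Where $Z(x)\ne0$, let $n=n(x)$ be the first index with $Z^{n,n}(x)>0$, and put
\[
 a^i(x)=Z^{i,n}(x)\big/\sqrt{Z^{n,n}(x)}.
\]
Put $a^i(x)=0$ elsewhere. These functions are Borel. Let $\tilde Z^{i,j}=Z^{i,j}-a^ia^j$. At a point where $Z\ne0$, and for $N\ge n$, the matrix $\tilde Z_N$ is nonnegative definite by the Schwarz inequality for $Z_N$. Its kernel contains $\ker Z_N$ and also the $n$-th coordinate vector, which is not in $\ker Z_N$. Thus $\rank\tilde Z_N\le p-1$. Both properties pass to smaller $N$. The induction hypothesis gives $\R^{p-1}$-valued maps $\tilde\zeta^i$ for $\tilde Z$, and we take $\zeta^i=(a^i,\tilde\zeta^i)$.
\end{proof}

\section{Identification of index with martingale dimension}
Assume from now on that $(\cE,\cF)$ is strong local, and let $\{X_t\}$ be the associated diffusion. Let $\Mo$ be the space of its martingale additive functionals of finite energy. Two of them are identified if they agree for all $t$, $P_x$-almost surely, for quasi-every $x$. For $M\in\Mo$, let $\mu_{\la M\ra}$ be the Revuz measure of the quadratic variation of $M$. Its polarization $\mu_{\la M,L\ra}$ is symmetric and bilinear. We use the following textbook facts.
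\begin{itemize}
\item[(M1)] $\Mo$ is a Hilbert space under $(M,L):=\mu_{\la M,L\ra}(K)$, which is twice the mutual energy \cite[Theorem~5.2.1]{FOT}.
\item[(M2)] For $M\in\Mo$ and $h\in L^2(K,\mu_{\la M\ra})$, the stochastic integral $h\bullet M\in\Mo$ satisfies $\mu_{\la h\bullet M,L\ra}=h\cdot\mu_{\la M,L\ra}$ for all $L\in\Mo$ \cite[Theorem~5.6.1, Lemma~5.6.2]{FOT}.
\item[(M3)] The martingale parts $M^{[f]}\in\Mo$ in the Fukushima decompositions of $f\in\cF$ satisfy $\mu_{\la M^{[f]},M^{[g]}\ra}=\nu_{f,g}$ \cite[Theorems~5.2.2 and~5.2.3]{FOT}.
\item[(M4)] The linear span of $\{u\bullet M^{[f_i]}\mid u\in C_0(K),\ i\in\N\}$ is dense in $\Mo$ \cite[Lemma~5.6.3]{FOT}.
\end{itemize}
By (M1) and (M2),
\[
 (h\bullet M,L)=\int_K h\,d\mu_{\la M,L\ra},\qquad \|h\bullet M\|^2=\int_K h^2\,d\mu_{\la M\ra}.
\]
In particular, for bounded Borel functions $u$ and $v$, the operator $M\mapsto u\bullet M$ is bounded and self-adjoint, and $u\bullet(v\bullet M)=(uv)\bullet M$.

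\begin{definition}[{\cite[Definition~3.3]{Hi10}}]
We say that $M^{(1)},\dots,M^{(p)}\in\Mo$ \emph{generate} $\Mo$ if each $M\in\Mo$ can be written as $\sum_{k=1}^p h_k\bullet M^{(k)}$ with $h_k\in L^2(K,\mu_{\la M^{(k)}\ra})$. The \emph{martingale dimension} is the least $p\in\Z_+$ for which such a family exists, and is $\infty$ if there is none.
\end{definition}

\begin{theorem}\label{th:index}
For every strong local regular Dirichlet form, the index and the martingale dimension are equal in $\Z_+\cup\{\infty\}$.
\end{theorem}
\begin{proof}
Fix $p\in\Z_+$. It suffices to show that the index is at most $p$ if and only if $\Mo$ is generated by $p$ elements.

Suppose that the index is at most $p$. Take $\zeta^i$ from Lemma~\ref{lem:factor} and let $\cL=L^2(K\to\R^p,\nu)$. For finite sums with bounded Borel coefficients $u_i$, (M2) and (M3) give
\[
 \Bigl\|\sum_i u_i\bullet M^{[f_i]}\Bigr\|^2=\sum_{i,j}\int_K u_iu_j\,d\nu_{f_i,f_j}=\Bigl\|\sum_i u_i\zeta^i\Bigr\|_{\cL}^2 .
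\]
By (M4), the rule $\sum_i u_i\bullet M^{[f_i]}\mapsto\sum_i u_i\zeta^i$ therefore defines a linear isometry $U\colon\Mo\to\cL$. For bounded Borel $u$, the identity $U(u\bullet M)=u\,UM$ holds on these finite sums, and hence on $\Mo$. Taking adjoints, we get $u\bullet U^*\xi=U^*(u\xi)$ for $\xi\in\cL$.

Since $\nu$ is finite, the coordinate vectors $e_1,\dots,e_p$ of $\R^p$ belong to $\cL$ as constant functions. Define $M^{(k)}=U^*e_k$. Then
\begin{equation}\label{eq:adjoint}
 u\bullet M^{(k)}=U^*(ue_k)
\end{equation}
for bounded Borel $u$. The choice $u=1_B$ gives
\[
 \mu_{\la M^{(k)}\ra}(B)=\|U^*(1_Be_k)\|^2\le\nu(B).
\]
Thus $L^2(K,\nu)\subset L^2(K,\mu_{\la M^{(k)}\ra})$, both sides of \eqref{eq:adjoint} are continuous in $u\in L^2(K,\nu)$, and \eqref{eq:adjoint} holds for all such $u$. Given $M\in\Mo$, write $UM=(h_1,\dots,h_p)$. Since $U$ is an isometry,
\[
 M=U^*UM=\sum_{k=1}^pU^*(h_ke_k)=\sum_{k=1}^p h_k\bullet M^{(k)}.
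\]

Conversely, suppose that $M^{(1)},\dots,M^{(p)}$ generate $\Mo$. Let $g_1,\dots,g_N\in\cF$, and write $M^{[g_i]}=\sum_k h^i_k\bullet M^{(k)}$. By (M3) and the Schwarz inequality,
\[
 \mu_{\la M^{(k)},M^{[g_j]}\ra}(B)^2\le\mu_{\la M^{(k)}\ra}(B)\,\nu_{g_j}(B)
\]
for every Borel set $B$. So $\mu_{\la M^{(k)},M^{[g_j]}\ra}$ has a density $b_k^j$ with respect to $\nu$. By (M2) and (M3),
\[
 \frac{d\nu_{g_i,g_j}}{d\nu}=\sum_{k=1}^p h^i_kb^j_k\qquad\nu\text{-a.e.}
\]
This is the product of an $N\times p$ matrix and a $p\times N$ matrix, so its rank is at most $p$.
\end{proof}

\begin{remark}
The generators of \cite{Hi10} are orthogonal and have decreasing supports. This is not needed for the theorem, but the $U^*e_k$ have the same properties. Let $A_k$ be the set on which the $k$-th elimination step in Lemma~\ref{lem:factor} has a pivot. Then $A_1\supset\dots\supset A_p$. At each $x$, the vectors $\zeta^i(x)$ span exactly $\operatorname{span}\{e_k\mid x\in A_k\}$, because those indexed by the pivots form a triangular system. A function $\xi\in\cL$ is orthogonal to the range of $U$ if and only if $(\xi,\zeta^i)_{\R^p}=0$ a.e.\ for all $i$, that is, $\xi_k=0$ a.e.\ on $A_k$ for all $k$. Hence $UM^{(k)}=UU^*e_k=1_{A_k}e_k$, and $\mu_{\la M^{(k)},M^{(l)}\ra}=\delta_{kl}1_{A_k}\cdot\nu$.
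\end{remark}

\section{Energy measures on p.c.f.\ fractals}
Our setting is that of Kigami~\cite{Ki}, as in \cite[Section~4]{Hi10}. Let $(K,S,\{\psi_i\}_{i\in S})$ be a connected p.c.f.\ self-similar structure with boundary $V_0$, and let $(D,\{r_i\}_{i\in S})$ be a regular harmonic structure on it. For a word $w=w_1\cdots w_n\in W_n:=S^n$, put
\[
 \psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n},\qquad K_w=\psi_w(K),\qquad r_w=r_{w_1}\cdots r_{w_n},\qquad \psi_w^*f=f\circ\psi_w.
\]
Let $V_*$ be the union of all the sets $\psi_w(V_0)$. For $f\in C(K)$, the discrete energies are
\[
 \cE^{(0)}(f)=\frac12\sum_{q,q'\in V_0}D_{qq'}\,(f(q)-f(q'))^2,\qquad
 \cE^{(n)}(f)=\sum_{w\in W_n}r_w^{-1}\cE^{(0)}(\psi_w^*f).
\]
Because the structure is harmonic, $\cE^{(n)}(f)$ is nondecreasing in $n$. Its limit is $\cE(f)$, and $\cF$ consists of the $f\in C(K)$ for which the limit is finite. This is a strong local regular Dirichlet form on $L^2(K,\mu)$ for any Borel probability measure $\mu$ of full support, and each $\psi_w^*$ maps $\cF$ into $\cF$.

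Write $\Osc_Bf=\sup_Bf-\inf_Bf$. We need three standard facts.
\begin{itemize}
\item[(P1)] There is $c>0$ such that $c^{-1}\cE^{(0)}(f)\le(\Osc_Kf)^2\le c\,\cE(f)$ for all $f\in\cF$. The first inequality is clear from the definition, and the second follows from \cite[Theorem~3.3.4]{Ki}.
\item[(P2)] For $f\in\cF$ and every word $w$, we have $\nu_f(V_*)=0$ and $\nu_f(K_w)=2r_w^{-1}\cE(\psi_w^*f)$; see \cite[Lemma~4]{HN} and \cite[Section~2]{Hi08}.
\item[(P3)] Each $x\in K\setminus V_*$ lies in $K_w$ for exactly one $w\in W_n$, denoted by $[x]_n$. The cells $K_{[x]_n}$ decrease and form a neighbourhood base at $x$ \cite[Section~1.3]{Ki}.
\end{itemize}

Let $\cB_n$ be the $\sigma$-field on $K\setminus V_*$ generated by the partition $\{K_w\setminus V_*\}_{w\in W_n}$. By (P3), these $\sigma$-fields increase and generate the Borel sets. Let $g\in\cF$. There are only countably many cells, so for $\nu_g$-a.e.\ $x$ we have $\nu_g(K_{[x]_n})>0$ for all $n$. By the martingale convergence theorem, every finite signed measure $\lambda\ll\nu_g$ satisfies
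\begin{equation}\label{eq:levy}
 \lim_{n\to\infty}\frac{\lambda(K_{[x]_n})}{\nu_g(K_{[x]_n})}=\frac{d\lambda}{d\nu_g}(x)\qquad\text{for $\nu_g$-a.e.\ }x.
\end{equation}

The following lemma says that $g$ is asymptotically harmonic at almost every point, in the spirit of Cheeger \cite[Theorem~3.7]{Ch}. Convergence along a subsequence is \cite[Lemma~5.2]{Hi10}.

\begin{lemma}\label{lem:sub}
For every $g\in\cF$,
\[
 Y_n(x):=\frac{\cE^{(0)}(\psi_{[x]_n}^*g)}{\cE(\psi_{[x]_n}^*g)}\longrightarrow1\quad\text{as $n\to\infty$, for $\nu_g$-a.e.\ }x.
\]
\end{lemma}
\begin{proof}
We may assume $\nu_g(K)=1$. By (P2), $Y_n$ is defined $\nu_g$-a.e. It is $\cB_n$-measurable, and $0\le Y_n\le1$. For $w\in W_n$, (P2) gives
\[
 \int_{K_w}Y_n\,d\nu_g=\frac2{r_w}\cE^{(0)}(\psi_w^*g)\le\frac2{r_w}\cE^{(1)}(\psi_w^*g)=\int_{K_w}Y_{n+1}\,d\nu_g .
\]
So $\{Y_n\}$ is a bounded submartingale, and it converges a.e.\ to some $Y\le1$. Summing the first equality over $w$ gives $\int_KY_n\,d\nu_g=2\cE^{(n)}(g)$, which tends to $2\cE(g)=1$. Hence $Y=1$ a.e.
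\end{proof}

\section{Derivatives in the case of index one}
We keep the setting of Section~4.

\begin{theorem}\label{th:derivative}
Assume that the index is one, and let $g\in\cF$ be such that $\nu_g$ is a minimal energy-dominant measure. For $f\in\cF$, put $\frac{df}{dg}=\frac{d\nu_{f,g}}{d\nu_g}$, and define $R_x$ by
\begin{equation}\label{eq:taylor}
 f(y)-f(x)=\frac{df}{dg}(x)\,(g(y)-g(x))+R_x(y),\qquad y\in K.
\end{equation}
Then the following hold.
\begin{itemize}
\item[\rm(i)] For $\nu_g$-a.e.\ $x$, we have $\Osc_{K_{[x]_n}}g>0$ for all $n$, and
\begin{equation}\label{eq:small}
 \lim_{n\to\infty}\frac{\sup_{K_{[x]_n}}|R_x|}{\Osc_{K_{[x]_n}}g}=0.
\end{equation}
\item[\rm(ii)] At each such $x$, if $\frac{df}{dg}(x)$ is replaced in \eqref{eq:taylor} by any other real number, then the quotient in \eqref{eq:small} has a positive lower limit.
\item[\rm(iii)] The map $f\mapsto\frac{df}{dg}$ is bounded and linear from $\cF$ to $L^2(K,\nu_g)$, and
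\[
 \cE(f)=\frac12\int_K\Bigl(\frac{df}{dg}\Bigr)^2d\nu_g .
\]
\end{itemize}
\end{theorem}
\begin{proof}
Let $a=d\nu_{f,g}/d\nu_g$ and $b=d\nu_f/d\nu_g$. The index may be computed with $\nu_g$, and the matrix of densities of the pair $(f,g)$ is then $\left(\begin{smallmatrix}b&a\\a&1\end{smallmatrix}\right)$. Its determinant vanishes, so $b=a^2$ $\nu_g$-a.e. Integrating gives $\int_Ka^2\,d\nu_g=\nu_f(K)=2\cE(f)$. As $a$ is linear in $f$, this proves (iii).

Fix $x\notin V_*$ at which $b(x)=a(x)^2$, the conclusion of Lemma~\ref{lem:sub} holds, and \eqref{eq:levy} holds for $\nu_f$ and $\nu_{f,g}$. Almost every point has these properties. Put $t=a(x)$ and $w=[x]_n$. The function $R_x$ vanishes at $x$ and differs from $f-tg$ by a constant. By (P1) and Lemma~\ref{lem:sub}, for all large $n$,
\[
 \sup_{K_w}|R_x|^2\le c\,\cE(\psi_w^*(f-tg)),\qquad
 \Bigl(\Osc_{K_w}g\Bigr)^2\ge\frac1c\,\cE^{(0)}(\psi_w^*g)\ge\frac1{2c}\,\cE(\psi_w^*g)>0 .
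\]
Since the cells decrease, the oscillation is positive for every $n$. By (P2), the square of the quotient in \eqref{eq:small} is, for large $n$, at most
\[
 2c^2\,\frac{\nu_{f-tg}(K_w)}{\nu_g(K_w)}
 =2c^2\left(\frac{\nu_f(K_w)}{\nu_g(K_w)}-2t\,\frac{\nu_{f,g}(K_w)}{\nu_g(K_w)}+t^2\right).
\]
This tends to $2c^2(b(x)-a(x)^2)=0$, which proves (i).

Finally, replacing $t$ by $t'\ne t$ adds $(t-t')(g-g(x))$ to $R_x$. Since $\sup_{K_w}|g-g(x)|\ge\frac12\Osc_{K_w}g$, it follows from (i) that the new quotient has lower limit at least $|t-t'|/2$. This proves (ii).
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] Theorem~\ref{th:derivative} contains every assertion of \cite[Theorem~5.4]{Hi10}. There the limit \eqref{eq:small} is obtained along suitable subsequences for general $g$, and along the full sequence for piecewise harmonic $g$. Part (ii) gives uniqueness of the derivative whichever subsequence is used.
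\item[(ii)] By a later theorem of Hino~\cite{Hi13a}, the index is one for every form considered in Section~4. The first hypothesis of Theorem~\ref{th:derivative} is therefore always satisfied.
\end{itemize}
\end{remark}

\end{document}
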